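\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{{\cal L}}
\newcommand{\RR}{{\cal R}}
\newcommand{\NN}{{\cal N}}
\newcommand{\QQ}{{\cal Q}}

\begin{document}
\title{\bf V-shaped and pyramidal traveling pulses of arbitrary angle in the FitzHugh-Nagumo equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract}: In a scalar bistable equation, planar fronts that meet obliquely form a V-shaped or pyramidal traveling wave, whatever the angle between them. Excitable reaction-diffusion systems have no comparison principle, and for them such waves have been constructed only when they are almost flat. We take up two questions:\\
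(i) Does an excitable system carry V-shaped pulses of every opening angle?\\
(ii) Are there pyramidal pulses behind which the medium returns to rest?\\
Both are answered affirmatively for the FitzHugh-Nagumo equations with equal diffusivities and slow recovery.
\end{quote}

\section{Introduction}

A traveling wave in several space dimensions need not be flat. When two planar waves of speed $c_0$ meet obliquely, their junction advances with a speed $c>c_0$, and the whole pattern may move without changing shape. The Bunsen flame is a familiar example \cite{BH}. In excitable media, V-shaped pulses were derived from a kinematic approximation \cite{BD} and observed in the Belousov-Zhabotinsky reaction \cite{PM}.

For the bistable equation $u_t=\Delta u+f(u)$ the theory is well developed. V-shaped fronts exist for every angle \cite{HMR,NT}, and so do pyramidal and polyhedral fronts \cite{GW,T}. There are extensions to monotone systems; see \cite{W,YS} and the references there. All these constructions rest on the comparison principle.

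Much less is known for activator-inhibitor systems. Haragus and Scheel \cite{HS} obtained corners in general systems by a center manifold reduction, which requires an opening angle close to $\pi$. Curved waves have also been found in interface problems that arise as singular limits \cite{CCF,NW}. To our knowledge the following question has remained open for the reaction-diffusion system itself: {\em Can pulses in an excitable medium form a traveling wave with an arbitrarily prescribed corner?}

We study it for the FitzHugh-Nagumo equations
\begin{equation}\label{FN}
u_t=\Delta u+f(u)-v,\qquad v_t=\Delta v+\e(u-\gamma v),
\end{equation}
where $f(u)=u(u-\beta)(1-u)$, $0<\beta<1/2$ and $\e,\gamma>0$. Up to scaling, this is the model of \cite{CC1,CC2,CJ}. Write $z=(x,y)\in\R^{N-1}\times\R$. A wave moving in the $y$-direction with speed $c$ satisfies
\begin{equation}\label{TW}
Au=f(u)-v,\qquad (A+\e\gamma)v=\e u,\qquad A\equiv-\Delta-c\,\partial_y .
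\end{equation}
Two facts about the cubic will be used repeatedly.
\begin{enumerate}
\item[(N1)] Let $c_*=(1-2\beta)/\sqrt2$. The solution of $H'=-H(1-H)/\sqrt2$, $H(0)=\beta$, satisfies $H''+c_*H'+f(H)=0$ and $|H''|\le|H'|/\sqrt2$.
\item[(N2)] Let $u^*=2(1+\beta)/3$ and $v^*=f(u^*)$. Then $f(u^*-s)=v^*-f(s)$, so $Q=u^*-H$ satisfies $Q''+c_*Q'+f(Q)=v^*$. We set $\gamma_*=u^*/v^*=\frac{9}{(1-2\beta)(2-\beta)}$. The range $\gamma<\gamma_*$ contains every $\gamma$ for which $(0,0)$ is the only constant equilibrium.
\end{enumerate}

Our starting point is the variational method of Chen and Choi \cite{CC1,CC2}, which builds on \cite{He,LMN}. The operator $\LL=\e(A+\e\gamma)^{-1}$ is self-adjoint with respect to the weight $e^{cy}$. In one dimension this leads to the functional
\begin{equation}\label{J}
J_c(w)=\int_\R e^{c\xi}\Big\{\frac12w'^2+F(w)+\frac12w\,\LL w\Big\}d\xi,\qquad F(w)=-\int_0^wf ,
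\end{equation}
in which $f$ is truncated as in Section \ref{sec_pos}. The planar speed is selected by $c_0=\sup\{c>0:\inf J_c<0\}$. We work under the hypotheses

\medskip
\noindent $(H1)\quad \beta-\e\gamma>2\sqrt\e$,

\medskip
\noindent $(H2)\quad 16\sqrt\e\le(1-2\beta)^2$,

\medskip
\noindent both of which hold for small $\e$. Then $J_{c_0}$ has a nonzero minimizer $U$, and with $V=\LL U$ we obtain a planar wave of speed $c_0$ that invades $(0,0)$.

For $N=2$ and $c>c_0$ put
\begin{equation}\label{arms}
\kappa=\sqrt{c^2-c_0^2},\qquad \ell_1=\frac{c_0y-\kappa x}{c},\qquad \ell_2=\frac{c_0y+\kappa x}{c},\qquad m=\min\{\ell_1,\ell_2\}.
\end{equation}
Each $(U,V)(\ell_i)$ solves \eqref{TW}. The set $\{m=0\}$ is a V with opening angle $2\arcsin(c_0/c)$, which takes every value in $(0,\pi)$.

\begin{thm}\label{thm1}
Let $\gamma\in(0,\gamma_*)$. There exist $\e_0,C_0>0$ such that if $\e\le\e_0$, then $(U,V)$ is a pulse, and for every $c>c_0$ the system \eqref{TW} has a bounded smooth solution on $\R^2$ with $v>0$ and
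\begin{equation}\label{asym}
|u-U(m)|+|v-V(m)|\to0
\end{equation}
as $|z|\to\infty$ in each half-plane $\{y\ge y_0\}$. If $c\ge c_0+C_0\e$, then \eqref{asym} holds as $|z|\to\infty$ in the whole plane.
\end{thm}

Thus a single medium carries V-shaped pulses of all angles. The proof has two cases. For openings of at least $60^\circ$ we minimize a renormalized energy. This needs no limit in $\e$ and no spectral information about the planar wave.

\begin{thm}\label{thm2}
Assume $(H1)$, $(H2)$ and $c_0<c\le2c_0$. Then \eqref{TW} has a bounded smooth solution on $\R^2$ with $v>0$ and
\[
\lim_{|z|\to\infty}e^{cy/2}\big(|u-U(\ell_1)-U(\ell_2)|+|v-V(\ell_1)-V(\ell_2)|\big)=0 .
\]
\end{thm}

For instance, the theorem applies when $\beta=0.1$, $\gamma\le12$ and $\e\le0.0016$. The point of its proof is that, seen from one arm of the V, the weight $e^{cy}$ has a tangential part. This turns the inequality $J_{c_0}\ge0$ into coercivity against perturbations of any size.

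Sharper corners are obtained from a constrained problem, which works in any dimension. Let $\ell_1,\dots,\ell_n$ be affine functions on $\R^N$ whose gradients $e_i$ are distinct unit vectors with a common positive $y$-component. Define $c$ so that this component equals $c_0/c$, and let $m=\min_i\ell_i$. Denote by $\Sigma$ the edges of the pyramid $\{m=0\}$, that is, those of its points where at least two of the $\ell_i$ vanish.

\begin{thm}\label{thm3}
Let $\gamma\in(0,\gamma_*)$, $N,n\ge2$ and $\Lambda\ge1$. There exist $\alpha_0,C_1>0$, depending only on $\beta,\gamma,N,n,\Lambda$, with the following property. If $\omega\le|e_i-e_j|\le\Lambda\omega$ for $i\ne j$ and $\sqrt\e\le\alpha_0\omega$, then \eqref{TW} has a bounded smooth solution on $\R^N$ such that
\begin{enumerate}
\item[(i)] $v>0$ everywhere, and $u\le0$ wherever $m\le-C_1/\e$;
\item[(ii)] \eqref{asym} holds uniformly as ${\rm dist}(z,\Sigma)\to\infty$.
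\end{enumerate}
\end{thm}

Every such pyramid, however steep, is therefore realized once $\e$ is small, and the colliding pulses leave no excitation behind them. A pulse has a front and a back, and rounding the corner has opposite effects on the two. The constraints are designed accordingly, and as in \cite{CC2} the positivity of $v$ shows that they are inactive.

For the nearly flat waves with $c_0<c<c_0+C_0\e$, we do not determine the behavior as $y\to-\infty$. Uniqueness and stability are not studied here, and the equality of the diffusivities is used throughout.

Section \ref{sec_pos} contains the positivity lemma, and Section \ref{sec_min} produces the planar minimizer. Theorem \ref{thm2} is proved in Section \ref{sec_wide}. In Section \ref{sec_pulse} we show that the minimizer is a single pulse when $\e$ is small. The constraints are set up in Section \ref{sec_con} and released in Section \ref{sec_sharp}, where Theorems \ref{thm3} and \ref{thm1} are completed. One computation is left to the Appendix.

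\section{Truncation and positivity of $v$}\label{sec_pos}

Fix $M\ge1$ with $f(-M)\ge2/\gamma$, and write $f(u)=-\beta u+g(u)$, so that $g(u)=u^2(1+\beta-u)$. We modify $g$ outside $[-M,1]$ so that it is smooth, nonnegative, constant near $\pm\infty$, and nonincreasing on $(-\infty,0]$ and on $[u^*,\infty)$. From now on $f$ and $F$ refer to this modification. Then $f'$ and $f''$ are bounded, $f'\le-\beta$ on $(-\infty,0]\cup[u^*,\infty)$, $F$ is bounded below, and $F\ge0$ on $(-\infty,\beta]$. We write $w_\pm=\max\{\pm w,0\}$ and understand differential inequalities in the sense of distributions.

Let $L^2_c$ and $H^1_c$ be the spaces with weight $e^{cy}$, and $\langle\cdot,\cdot\rangle$ the inner product of $L^2_c$. Multiplication by $e^{cy/2}$ transforms $A$ into $-\Delta+c^2/4$. Hence $A\ge c^2/4$, and $\LL$ is self-adjoint with $0\le\LL\le\e/(c^2/4+\e\gamma)$. For $\lambda>0$, the operator $(A+\lambda)^{-1}$ acts on $L^2_c$ and on $L^\infty$ by convolution with the same positive kernel, of mass $1/\lambda$. We often use the maximum principle in this form: a continuous $w$ that is bounded above and satisfies $(A+\lambda)w\le0$ is nonpositive.

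By $(H1)$, the equation $(\lambda-\e\gamma)(\beta-\lambda)=\e$ has two roots $\lambda_1<\lambda_2$ in $(\e\gamma,\beta)$, and $\lambda_1\lambda_2=\e(1+\beta\gamma)$. Following \cite{CC2}, set $\eta_i=(\beta-\lambda_i)/\e$ and $\psi_i=u+\eta_iv$. For any $u$ and $v$,
\begin{align}
(A+\lambda_i)\psi_i&=[(A+\beta)u+v]+\eta_i[(A+\e\gamma)v-\e u],\label{psi}\\
(A+\lambda_1)v&=\e\psi_2+[(A+\e\gamma)v-\e u].\label{psiv}
\end{align}
The next lemma is a version, for inequalities in any dimension, of the positivity result in \cite[Section 6]{CC2}. Related maximum principles go back to \cite{FMi}.

\begin{lemma}\label{lem_pos}
Assume $(H1)$. Let $u,v$ be bounded continuous functions on $\R^N$ with
\[
(A+\beta)u+v_+\ge0,\qquad (A+\e\gamma)v\ge\e u .
\]
Then $u+\eta_2v\ge0$, and either $v>0$ or $v\equiv0$.
\end{lemma}
\begin{proof}
Let $s=\sup v_-$. By \eqref{psi}, $(A+\lambda_2)\psi_2\ge-s$, so $\psi_2\ge-s/\lambda_2$. Then \eqref{psiv} gives $v\ge-s/(1+\beta\gamma)$. Hence $s=0$, $\psi_2\ge0$ and $(A+\lambda_1)v\ge0$. The strong maximum principle finishes the proof.
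\end{proof}

\begin{cor}\label{cor_bd}
Under $(H1)$, every bounded nonzero solution of the truncated system \eqref{TW} satisfies $0<v\le1/\gamma$ and $-M\le u\le1$. It therefore solves the original system.
\end{cor}
\begin{proof}
As $g\ge0$, Lemma \ref{lem_pos} gives $v>0$. By Kato's inequality $(A+\beta)(u-1)_+\le0$, so $u\le1$ and $v\le1/\gamma$. In the same way $(A+\beta)(u+M)_-\le0$.
\end{proof}

\section{Existence of a planar minimizer}\label{sec_min}

The argument in this section is that of \cite{CC1,CC2,LMN}, except that no constraint is imposed. Recall that
\begin{equation}\label{scalar}
\int_\R e^{c_*\xi}\Big\{\frac12w'^2+F(w)\Big\}d\xi\ge0\quad\mbox{on } H^1_{c_*},\quad\mbox{with equality at } w=H .
\end{equation}
Indeed, cutting $w$ off at the values $0$ and $1$ lowers the integral, and for $0\le w\le1$ the integral equals $\frac12\int e^{c_*\xi}(w'+w(1-w)/\sqrt2)^2$.

\begin{lemma}\label{lem_min}
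Assume $(H1)$ and $(H2)$. Then
\begin{equation}\label{speed}
4\sqrt\e\le c_*^2/2\le c_*^2-32\e/c_*^2\le c_0^2\le c_*^2 ,
\end{equation}
and there is a $U\ne0$ with $J_{c_0}(U)=\min_{H^1_{c_0}}J_{c_0}=0$. With $V=\LL U$, the pair $(U,V)$ is a bounded solution of \eqref{TW} for $N=1$, $c=c_0$. Moreover $|U|+V=O(e^{-\mu\xi})$ as $\xi\to\infty$ for some $\mu>c_0$.
\end{lemma}
\begin{proof}
In the variable $t=c\xi$, the functional $cJ_c$ becomes
\[
\hat J_c(w)=\int_\R e^t\Big\{\frac{c^2}2w'^2+F(w)+\frac\e2w\,(-c^2\partial_t^2-c^2\partial_t+\e\gamma)^{-1}w\Big\}dt ,
\]
and the operator in the last term is norm continuous in $c>0$. By \eqref{scalar}, $\hat J_c\ge0$ for $c\ge c_*$. For $w=H(\cdot/c_*)$, \eqref{scalar} and $\int e^tw^2\le4\int e^tw'^2$ give
\[
\hat J_c(w)<\tfrac12(c^2-c_*^2+16\e/c^2)\int e^tw'^2 .
\]
Since $(H2)$ reads $64\e\le c_*^4$, we obtain \eqref{speed}. By continuity from above, $\hat J_{c_0}\ge0$.

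Take $c_j\to c_0$ and $w_j$ with $\hat J_{c_j}(w_j)<0$. A translation multiplies $\hat J_c$ by a positive factor, so we may assume $\int e^tw_j'^2=1$. Then $|w_j|\le e^{-t/2}$, and $F(w_j)\ge0$ for $t\ge-2\log\beta$. A subsequence converges weakly and locally uniformly to some $w$. Fatou's lemma gives $\int e^tF(w)\le-c_0^2/2$, so $w\ne0$. Together with the weak lower semicontinuity of the two quadratic terms, it also gives $\hat J_{c_0}(w)\le0$. Put $U(\xi)=w(c_0\xi)$.

By \eqref{psi}, $U+\eta_iV=(A+\lambda_i)^{-1}g(U)$ for $i=1,2$, so $U$ and $V$ are bounded. They tend to zero at $+\infty$. The origin is a hyperbolic equilibrium of the differential equations, with stable exponents $-c_0/2-\sqrt{c_0^2/4+\lambda_i}<-c_0$. This gives the rate of decay.
\end{proof}

Since $F(U)<0$ somewhere, we may translate $U$ so that $U(0)=\beta$ and $U<\beta$ on $(0,\infty)$.

\section{Proof of Theorem \ref{thm2}: the case $c\le2c_0$}\label{sec_wide}

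In this section $N=2$, $\|\cdot\|$ is the norm of $H^1_c(\R^2)$, and constants may depend on all the parameters. Put $U_i=U(\ell_i)$, $V_i=V(\ell_i)$ and $\Psi=U_1+U_2$. The energy relative to a bounded background $Y$ is
\[
\QQ_Y(w)=\int_{\R^2}e^{cy}\Big\{\frac12|\nabla w|^2+F(Y+w)-F(Y)+f(Y)w+\frac12w\,\LL w\Big\}dz .
\]

\begin{lemma}\label{lem_one}
There is a $\vartheta>0$ such that $\QQ_{U_i}(w)\ge\vartheta\|w\|^2$ for all $w\in H^1_c(\R^2)$ and $i=1,2$.
\end{lemma}
\begin{proof}
By symmetry take $i=1$. In the orthonormal coordinates $\xi=\ell_1$, $s=(c_0x+\kappa y)/c$, we have $cy=c_0\xi+\kappa s$ and $A=A_\xi+A_s$, where
\[
A_\xi=-\partial_\xi^2-c_0\partial_\xi\ge c_0^2/4,\qquad A_s=-\partial_s^2-\kappa\partial_s\ge\kappa^2/4 .
\]
After conjugation by $e^{cy/2}$, both are Fourier multipliers. The inequality $(a+b)^{-1}\ge a^{-1}-b/a^2$ therefore gives
\[
\LL\ge\e(A_\xi+\e\gamma)^{-1}-\theta_0A_s,\qquad \theta_0=\frac{\e}{(c_0^2/4+\e\gamma)^2},
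\]
and $\theta_0<1$ by \eqref{speed}. Since $J_{c_0}(U)=0$ and $J_{c_0}'(U)=0$, it follows that
\[
\QQ_{U_1}(w)\ge\int_\R e^{\kappa s}J_{c_0}(U+w(\cdot,s))\,ds+\frac{1-\theta_0}2\langle w_s,w_s\rangle\ge\frac{(1-\theta_0)\kappa^2}8\langle w,w\rangle .
\]
Also $\QQ_{U_1}(w)\ge\frac12\|w\|^2-C\langle w,w\rangle$. A convex combination of the two bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem_two}
$\QQ_\Psi(w)\ge\frac\vartheta2\|w\|^2-C\|w\|$ for all $w\in H^1_c(\R^2)$.
\end{lemma}
\begin{proof}
Let $k$ be a large integer. One of the strips $\{3kj<x<3k(j+1)\}$, $0\le j<k$, carries at most the fraction $1/k$ of $\|w\|^2$. Cutting $w$ off in the outer thirds of this strip, we get functions $w_1$ and $w_2$, supported respectively to the right and to the left of the middle third, such that
\[
\|w-w_1-w_2\|\le Ck^{-1/2}\|w\|,\qquad \|w_1\|^2+\|w_2\|^2\ge(1-1/k)\|w\|^2 .
\]
The derivative of $\QQ_\Psi$ is globally Lipschitz and vanishes at $0$. The kernel of $e^{cy/2}\LL e^{-cy/2}$ is integrable, and the supports of $w_1$ and $w_2$ are at least $k$ apart. Hence, for a fixed large $k$,
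\[
\QQ_\Psi(w)\ge\QQ_\Psi(w_1)+\QQ_\Psi(w_2)-\frac\vartheta8\|w\|^2 .
\]
Because $g$ and $g''$ are bounded,
\[
|\QQ_\Psi(w_1)-\QQ_{U_1}(w_1)|\le C\int_{\{x\ge0\}}e^{cy}\min\{|U_2|w_1^2,\,|w_1|\}\,dz .
\]
For any $\delta>0$, the set $\{x\ge0,\ |U_2|>\delta\}$ lies in a sector $\{x\ge0,\ \ell_2\le L\}$, on which $e^{cy}$ is integrable. So the right-hand side is at most $C\delta\|w\|^2+C_\delta\|w\|$. The same argument on $\{x\le3k^2\}$ compares $\QQ_\Psi(w_2)$ with $\QQ_{U_2}(w_2)$. Take $\delta$ small and apply Lemma \ref{lem_one}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
The interaction term $I=g(\Psi)-g(U_1)-g(U_2)$ satisfies $|I|\le C|U_1||U_2|$. Now
\[
cy=\frac{c^2}{2c_0}(\ell_1+\ell_2)\qquad\mbox{and}\qquad \frac{c^2}{2c_0}\le2c_0<2\mu .
\]
Integrating in the coordinates $(\ell_1,\ell_2)$, we find $I\in L^2_c$.

On any ball $\Omega$, the functional $\QQ_\Psi(w)-\langle I,w\rangle$ has a minimizer in $H_0^1(\Omega)$, and the minimum is nonpositive. By Lemma \ref{lem_two}, these minimizers are bounded in $H^1_c$ independently of $\Omega$. Letting $\Omega$ exhaust $\R^2$, we obtain a weak limit $w\in H^1_c$ with
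\[
Aw+\LL w=f(\Psi+w)-f(U_1)-f(U_2).
\]
Thus $u=\Psi+w$ and $v=V_1+V_2+\LL w$ solve \eqref{TW}. By \eqref{psi},
\[
(A+\lambda_i)(w+\eta_i\LL w)=g(u)-g(U_1)-g(U_2)\in L^2_c\cap L^\infty,\qquad i=1,2 .
\]
Hence $w$ and $\LL w$ are bounded. Their products with $e^{cy/2}$ belong to $H^2(\R^2)$ and so vanish at infinity. Corollary \ref{cor_bd} and elliptic regularity complete the proof. \hfill$\Box$

\section{Profile of the planar minimizer}\label{sec_pulse}

From now on $\gamma<\gamma_*$, $\e$ is small, and constants do not depend on $\e$. Fast pulses of \eqref{FN} are known to exist \cite{CC1,CJ}. What we need is that the unconstrained minimizer $U$ is such a pulse.

Our normalization and $J_{c_0}(U)=0$ bound $U$ in $H^1_{c_0}$, so $e^{c_0\xi/2}V$ is $O(\e)$ in $H^2(\R)$. We may also integrate $(e^{c_0\xi}V')'=-\e e^{c_0\xi}(U-\gamma V)$ from $-\infty$. The outcome is
\begin{equation}\label{apriori}
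|U|\le Ce^{-c_0\xi/2},\qquad V\le C\e e^{-c_0\xi/2},\qquad |V'|\le C\e\min\{1,e^{-c_0\xi/2}\}.
\end{equation}
By \eqref{speed}, $c_0\to c_*$ as $\e\to0$. Hence arbitrary translates of $(U,V)$ converge in $C^2_{loc}$, along a subsequence, to a pair $(Q,s)$, where $s\ge0$ is a constant and $Q$ is a bounded solution of
\begin{equation}\label{frozen}
Q''+c_*Q'+f(Q)=s .
\end{equation}
When $f=s$ has three roots, denote them by $\rho_1(s)<\rho_2(s)<\rho_3(s)$.

\begin{lemma}\label{lem_frozen}
Let $Q$ be a bounded nonconstant solution of \eqref{frozen} with $s\ge0$. Then $Q(\pm\infty)$ exist and are roots of $f=s$. If $Q(\infty)\le0$, then $s=0$ and $Q$ is a translate of $H$. If $Q(\infty)=\rho_3(s)$, then $s=v^*$ and $Q$ is a translate of $u^*-H$.
\end{lemma}
\begin{proof}
The derivative of $\frac12Q'^2-F(Q)-sQ$ is $-c_*Q'^2$. So the limits exist, and $F(Q)+sQ$ is smaller at $-\infty$ than at $+\infty$. In either case there must be three roots, and $Q$ joins the outer two. By the maximum principle it stays between them. Such a bistable front and its speed are unique \cite{FM}. For the cubic, the speed is $\pm(1+\beta-3\rho_2(s))/\sqrt2$, with the plus sign in the first case. This expression is strictly monotone in $s$, so (N1) and (N2) identify $s$.
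\end{proof}

Since $u^*>\gamma v^*$, we can fix $\delta>0$ so small that $u_\delta\equiv\rho_3(v^*+\delta)-\delta$ satisfies
\[
u_\delta>u^*-\beta/3,\qquad u_\delta>\gamma(v^*+\delta),\qquad f'\le-\beta/2\ \mbox{ on }(-\infty,2\delta]\cup[u_\delta-\delta,\infty).
\]

\begin{lemma}\label{lem_layers}
There is a point $\xi_b$ with $1/C\le-\e\xi_b\le C$ such that, as $\e\to0$,
\[
(U,V)\to(H,0),\qquad (U,V)(\xi_b+\cdot)\to(u^*-H,v^*)\qquad\mbox{in }C^2_{loc}(\R).
\]
Moreover $U\ge u_\delta$ on $[\xi_b+C,-C]$.
\end{lemma}
\begin{proof}
The first limit follows from \eqref{apriori}, $U(0)=\beta$ and Lemma \ref{lem_frozen}. Fix $L$ with $H(-L)>1-\delta/2$. Let $(\xi^*,-L]$ be the maximal interval on which
\begin{equation}\label{plateau}
V<v^*+\delta,\qquad |U-\rho_3(V)|<\delta .
\end{equation}
Then $\xi^*\to-\infty$. On this interval $U\ge u_\delta$ and $V''+c_0V'=-\e(U-\gamma V)\le-\e/C$. Integration gives $|\xi^*|\le C/\e$.

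Let $(Q,s)$ be a limit of $(U,V)(\xi^*+\cdot)$. It satisfies the non-strict form of \eqref{plateau} on $[0,\infty)$, with at least one equality at $0$. Suppose $Q$ is constant. Then $Q\equiv\rho=\rho_3(s)$ and $s=v^*+\delta$, so $u^*-\beta/3<\rho<u^*$. For $w\in C_0^\infty$, we pass to the limit in
$e^{-c_0\xi^*}[J_{c_0}(U-w(\cdot-\xi^*))-J_{c_0}(U)]\ge0$ and get
\[
\int_\R e^{c_*\xi}\Big\{\frac12w'^2+\Xi(\rho,w)\Big\}d\xi\ge0,\qquad \Xi(\rho,t)\equiv F(\rho-t)-F(\rho)-f(\rho)t .
\]
By density this holds for $w=H$. But for $0<t<1$ we have $\Xi(u^*,t)=F(t)$, and $\partial_\rho\Xi=t^2(3\rho-1-\beta-t)>0$ on $[u^*-\beta/3,u^*]$. Thus $\Xi(\rho,H)<F(H)$, which contradicts the equality in \eqref{scalar}.

So $Q$ is nonconstant. By Lemma \ref{lem_frozen}, $s=v^*$ and $Q$ is the translate of $u^*-H$ with $Q(0)=u^*-\delta$. Put $\xi_b=\xi^*-H^{-1}(\delta)$. Finally, $|V'|\le C\e$ forces $|\xi_b|\ge1/(C\e)$.
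\end{proof}

The function $u^*-H$ has one zero, which is simple. Let $z_1=\xi_b+O(1)$ be the corresponding zero of $U$. In place of the oscillation constraint of \cite{CC1,CC2}, we show that two excited intervals would repel each other.

\begin{lemma}\label{lem_single}
For small $\e$, $U<0$ on $(-\infty,z_1)$, and $(U,V)\to(0,0)$ as $\xi\to-\infty$.
\end{lemma}
\begin{proof}
Suppose that, along a sequence $\e\to0$, there is a largest zero $z_2<z_1$. Then $z_1-z_2\to\infty$. Let $U_L$ and $U_R$ be the restrictions of $U$ to $(-\infty,z_2]$ and $[z_1,\infty)$, extended by zero. If $r_1<0<r_2$ are the roots of $r^2+c_0r=\e\gamma$, then
\begin{equation}\label{green}
\LL w(\xi)=\frac{\e}{r_2-r_1}\Big\{\int_{-\infty}^\xi e^{r_1(\xi-t)}w(t)\,dt+\int_\xi^\infty e^{r_2(\xi-t)}w(t)\,dt\Big\}.
\end{equation}

\noindent{\em Step 1:} On $(-\infty,z_1]$ we have $\LL U_R=a_Re^{r_2(\xi-z_1)}$, where $(r_2-r_1)a_R=(V'-r_1V)(z_1)\to c_*v^*$. So $a_R>0$.

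We claim that $a_L\equiv\int e^{-r_1t}U_L\,dt>0$ as well. We know that $U'(z_2)\le0$, and that $(e^{c_0\xi}U')'=e^{c_0\xi}(V-f(U))>0$ while $0\le U\le\beta$. Hence, to the left of $z_2$, $U$ rises monotonically until it reaches $\beta/2$ at some $z_3$. Any limit $Q$ of $U(z_3+\cdot)$ has $Q(0)=\beta/2$ and $Q\le\beta/2$ on $[0,\infty)$. As $f<0$ on $(0,\beta/2]$, $Q$ is nonconstant and $Q(\infty)\le0$. By Lemma \ref{lem_frozen}, $Q>0$. Therefore
\[
e^{r_1z_3}a_L\ge\int_{-\infty}^0e^{-r_1t}U(z_3+t)\,dt\to\int_{-\infty}^0e^{c_*t}Q\,dt>0 .
\]

\noindent{\em Step 2:} Let $\tilde F(w)=F(w)$ for $w\le0$ and $\tilde F(w)=\beta w^2/2$ for $w>0$. Then $\tilde F\ge F$ and $\tilde F''\ge\beta$. Define $\tilde J$ as $J_{c_0}$ with $\tilde F$ in place of $F$ on the interval $(z_2,z_1)$, and set
\[
{\cal E}(s,t)=\min_{w\in H_0^1(z_2,z_1)}\tilde J(tU_L+w+sU_R).
\]
Since $\tilde J\ge J_{c_0}\ge0$ and $\tilde J(U)=\tilde J(0)=0$,
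\begin{equation}\label{cross}
{\cal E}(1,1)-{\cal E}(0,1)\le0\le{\cal E}(1,0)-{\cal E}(0,0).
\end{equation}
The problem is uniformly convex in $w$, so its minimizer $w_{s,t}$ is unique and continuous in $t$. Consequently
\[
\frac d{dt}[{\cal E}(1,t)-{\cal E}(0,t)]=\langle U_L,\LL(U_R+p)\rangle,\qquad p=w_{1,t}-w_{0,t}.
\]

\noindent{\em Step 3:} Let $q=\LL p+a_R\min\{e^{r_2(\xi-z_1)},1\}$, which agrees with $\LL(U_R+p)$ on $(-\infty,z_1]$. Subtracting the Euler-Lagrange equations gives $(A+b)p+q=0$ on $(z_2,z_1)$, with a coefficient $b\ge\beta$. Thus on the whole line
\[
(A+\beta)p_-\le q_+,\qquad (A+\e\gamma)q\ge\e p\ge-\e p_- .
\]
Since $q(\infty)=a_R>0$, Lemma \ref{lem_pos} applied to $(-p_-,q)$ yields $q>0$. By \eqref{green}, $q$ is a positive multiple of $e^{r_2\xi}$ on $(-\infty,z_2]$. As $c_0+r_2=-r_1$, the derivative in Step 2 is a positive multiple of $a_L$. This contradicts \eqref{cross}.

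Finally, on $(-\infty,z_1)$ we have $0<V\le\LL(U_+)$ and $-\eta_2V\le U<0$, and $\LL(U_+)\to0$ at $-\infty$.
\end{proof}

Let $\NN_R=[-R,R]\cup[\xi_b-R,\xi_b+R]$. By \eqref{apriori} and the last two lemmas, we can fix $R_0$ such that $u^*-H(-R_0)<0$ and, for small $\e$,
\begin{equation}\label{outer}
U<0\ \mbox{ on }(-\infty,\xi_b-R_0],\qquad f'\le-\beta/2\ \mbox{ on }[U(\xi)-\delta,U(\xi)+\delta]\ \mbox{ if }\xi\notin\NN_{R_0}.
\end{equation}
Also $|U'|\ge1/C$ on $\NN_{R_0}$. For each fixed $R$ and small $\e$, (N1) gives
\begin{equation}\label{inner}
U'<0\ \mbox{ on }[-R,R],\qquad U'>0\ \mbox{ on }[\xi_b-R,\xi_b+R],\qquad |U''|\le\tfrac34|U'|\ \mbox{ on }\NN_R .
\end{equation}
Fix $k\in(0,c_*/4]$ with $k^2+c_*k\le\beta/4$, and put
\[
\chi(\xi)=\min\{1,e^{-k\xi}\},\qquad E(\xi)=\e\chi(\xi)+e^{-k|\xi|}+e^{-k|\xi-\xi_b|}.
\]

\begin{lemma}\label{lem_der}
We have $|V'|\le C\e\chi$, $|U''|\le CE$, $|V''|\le C\e E$ and
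\[
-C(\e\chi+e^{-k|\xi|})\le U'\le C(\e\chi+e^{-k|\xi-\xi_b|}).
\]
\end{lemma}
\begin{proof}
The bound on $V'$ is contained in \eqref{apriori}. The bounds on $U'$ hold on $\NN_{R_0}$ by \eqref{inner}. Elsewhere $(A-f'(U))U'=-V'$ with $-f'(U)\ge\beta/2$, and each of the functions $w=\chi$, $e^{-k|\xi|}$, $e^{-k|\xi-\xi_b|}$ satisfies $(A+\beta/2)w\ge\beta w/4$. The maximum principle extends the bounds to $\R$. For the second derivatives, integrate
\[
(e^{c_0\xi}U'')'=e^{c_0\xi}(V'-f'(U)U'),\qquad (e^{c_0\xi}V'')'=-\e e^{c_0\xi}(U'-\gamma V')
\]
from $-\infty$, using $E(t)\le e^{k|t-\xi|}E(\xi)$.
\end{proof}

\section{Construction of the constraints}\label{sec_con}

We turn to the setting of Theorem \ref{thm3}. Put $\alpha=\sqrt\e/\omega$ and note that $\e\le4\alpha^2$. Three parameters are chosen in turn: first $K$ large, then $R>R_0$ large, and finally $\alpha$ small. Constants $C$ depend only on $\beta,\gamma,N,n,\Lambda$.

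The pyramid is smoothed by a sum of exponentials, as in \cite{GW}. For $0<t\le1$ let
\[
\phi_t=-\frac1t\log\sum_ie^{-t\ell_i},\qquad p_i=e^{t(\phi_t-\ell_i)},\qquad h_t=\sum_{i<j}p_ip_j|e_i-e_j|^2 .
\]
The weights $p_i$ add up to $1$, do not depend on $y$, and satisfy $\nabla p_i=-tp_i\sum_jp_j(e_i-e_j)$. Hence $\nabla\phi_t=\sum_i p_ie_i$ and $\nabla^2\phi_t=-t\sum_{i<j}p_ip_j(e_i-e_j)\otimes(e_i-e_j)$. In particular
\begin{equation}\label{phi}
\begin{gathered}
c\,\partial_y\phi_t=c_0,\qquad |\nabla\phi_t|^2=1-h_t,\qquad \Delta\phi_t=-th_t,\\
|\nabla^2\phi_t|+|\nabla^3\phi_t|\le Cth_t,\qquad |\nabla^jh_t|\le C(t\omega)^jh_t\quad(j=1,2).
\end{gathered}
\end{equation}
Only $t=\alpha$ and $t=1$ will occur. Write $\phi=\phi_\alpha$, $h=h_\alpha$ and $D=\phi_1-\phi$.

The quantity $\pi_t=1-\max_ip_i$ is nonincreasing in $t$, and $m-\phi_t=-t^{-1}\log(1-\pi_t)$. So
\[
\pi_t\le t(m-\phi_t)\le n\pi_t,\qquad \tfrac12\omega^2\pi_t\le h_t\le\Lambda^2\omega^2\pi_t,
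\]
and $|\nabla\phi_t-e_i|\le\Lambda\omega\pi_t$ where $m=\ell_i$. With $d\equiv\pi_\alpha/\alpha\le1/\alpha$, we conclude that
\begin{equation}\label{d}
\frac d2\le D\le m-\phi\le nd,\qquad \e d\le2\alpha h,\qquad h\le C\alpha d,\qquad h_1+|\nabla D|^2\le Ch .
\end{equation}

For any smooth function $\zeta$,
\begin{equation}\label{res}
\RR(\zeta)\equiv A[U(\zeta)]-f(U(\zeta))+V(\zeta)=(1-|\nabla\zeta|^2)U''(\zeta)+(A\zeta+c_0)U'(\zeta).
\end{equation}
The next lemma, proved in the Appendix, provides two choices of $\zeta$. The first advances the front and delays the back; the second does the opposite.

\begin{lemma}\label{lem_phase}
There are smooth functions $\zeta^\pm$ on $\R^N$ such that

\noindent(a) $|\zeta^\pm-\phi|\le Cd$, with $\zeta^+\le\zeta^-$ where $\phi\ge\xi_b/3$, and $\zeta^-\le\zeta^+$ where $\phi\le2\xi_b/3$;

\noindent(b) $|\RR(\zeta^\pm)|\le ChE(\zeta^\pm)$;

\noindent(c) $\pm\RR(\zeta^\pm)\ge\frac{c_*}{32R^2}\,h\,|U'(\zeta^\pm)|$ wherever $\zeta^\pm\in\NN_R$.
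\end{lemma}

Define
\[
\hat h=he^{-K\e\phi},\qquad B=R^{-3}\hat h,\qquad w^\pm=U(\zeta^\pm)\pm B .
\]
By \eqref{phi} and $\alpha\omega=\sqrt\e$, we have $A\hat h\ge\e\hat h\,(Kc_0-C-CK\alpha-K^2\e)$. We fix $K$ so large that, for small $\alpha$,
\begin{equation}\label{AB}
AB\ge32\,\e B/\beta .
\end{equation}
Since $\e d\le2\alpha$, we also have, for small $\alpha$,
\begin{equation}\label{shift}
\chi(\xi)\le e^{-K\e\xi}\le2e^{-K\e\phi}\quad\mbox{and}\quad\e d\,\chi(\xi)\le4\alpha\hat h\qquad\mbox{if }|\xi-\phi|\le Cd .
\end{equation}
Near the edges, $w^+$ and $w^-$ may differ by an amount of order one. The inhibitor is too slow to register this difference.

\begin{lemma}\label{lem_v}
If $u\in L^\infty(\R^N)$ and $w^-\le u\le w^+$, then $|\LL u-V(\zeta^\pm)|\le\beta B/8$.
\end{lemma}
\begin{proof}
With $T=16/c_*$ set
\[
P_0(t)=\frac{e^{-\alpha|t|}}{T+|t|},\qquad P(t)=P_0(t)+P_0(t-\xi_b),\qquad \Gamma(t)=\int_t^\infty P .
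\]
Then $|P'|\le(\alpha+c_*/16)P$, and $\Gamma(t)\le C|\log\alpha|\,e^{-K\e t}$ because $K\e\le\alpha$. For $0<l\le C/\alpha$,
\[
\int_{t-l}^{t+l}e^{-k|s|}\,ds\le ClP_0(t).
\]
Indeed, if $|t|\ge2l$, the integral is at most $2le^{-k|t|/2}$. Otherwise it is at most $C\min\{1,l\}$, and $\alpha|t|\le C$. Lemma \ref{lem_der}, \eqref{d} and \eqref{shift} now give
\[
\e|U(\zeta^\pm)-U(\phi)|\le C\alpha\,(hP(\phi)+\e\hat h).
\]
The bounded function $W=\LL u-V(\phi)$ satisfies $(A+\e\gamma)W=\e(u-U(\phi))-h(V''+\alpha V')(\phi)$. Using Lemma \ref{lem_der} again, we get
\[
|(A+\e\gamma)W|\le\e B+C\alpha\,(hP(\phi)+\e\hat h).
\]
For $Z=h\Gamma(\phi)$, \eqref{phi} yields
\[
AZ=h\big[|\nabla\phi|^2P'+(c_0-\alpha h)P\big]+2P\,\nabla h\cdot\nabla\phi-\Gamma\Delta h\ge\frac{c_*}4hP(\phi)-C\e|\log\alpha|\,\hat h .
\]
Take $C'$ large, and then $\alpha|\log\alpha|$ small compared with $R^{-3}$. By \eqref{AB}, the positive function $\frac\beta{16}B+C'\alpha Z$ is a supersolution for both $W$ and $-W$. Hence $|W|\le\frac\beta{16}B+C\alpha|\log\alpha|\hat h$. Finally $|V(\zeta^\pm)-V(\phi)|\le C\alpha\hat h$ by \eqref{shift}.
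\end{proof}

The function $B$ grows without bound behind the pulse, so we cut the barriers off there. Let ${\cal W}=\{\zeta^+<\xi_b-R_0\}$ and
\[
\underline u=\max\{w^-,-M\},\qquad
\overline u=\begin{cases}\min\{w^+,0\}&\mbox{in }{\cal W},\\ w^+&\mbox{elsewhere.}\end{cases}
\]
Since $\e|\xi_b|\le C$,
\begin{equation}\label{Bsmall}
B\le R^{-3}e^{CK}h\qquad\mbox{wherever }\zeta^+\ge\xi_b-R_0\mbox{ or }\zeta^-\ge\xi_b-R_0 .
\end{equation}
For large $R$ this bound is less than $\delta$, and $w^+<0$ on $\partial{\cal W}$. Thus $\overline u$ is locally Lipschitz, and $-M\le\overline u\le2$.

\begin{lemma}\label{lem_bar}
We have $\underline u\le\overline u$. If $\underline u\le u\le\overline u$ and $v=\LL u$, then
\[
A\underline u-f(\underline u)+v\le0\le A\overline u-f(\overline u)+v_+ .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem_der}, $U'\le C\e\chi$ on $[3\xi_b/4,\infty)$ and $U'\ge-C\e\chi$ on $(-\infty,\xi_b/4]$. Both inequalities are available between $\zeta^+$ and $\zeta^-$ when $2\xi_b/3\le\phi\le\xi_b/3$. Lemma \ref{lem_phase}(a) and \eqref{shift} therefore give $U(\zeta^-)-U(\zeta^+)\le C\alpha\hat h\le B$ everywhere, so $w^-\le w^+$. In ${\cal W}$ we have $\zeta^-\le\zeta^+$, and hence $w^-<0$. This proves $\underline u\le\overline u$.

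Next, \eqref{res}, \eqref{AB} and Lemma \ref{lem_v} imply
\begin{equation}\label{key}
\pm[Aw^\pm-f(w^\pm)+v]\ge\pm\RR(\zeta^\pm)-\frac\beta8B\mp[f(w^\pm)-f(U(\zeta^\pm))].
\end{equation}
If $\zeta^\pm\in\NN_{R_0}$, then by Lemma \ref{lem_phase}(c) and \eqref{Bsmall} the right-hand side is at least $(R^{-2}/C-CR^{-3}e^{CK})h$. This is positive for large $R$.

Suppose $\zeta^\pm\notin\NN_{R_0}$. For the upper sign we leave out the points of ${\cal W}$ where $w^+>0$. The last term of \eqref{key} is then at least $\beta B/2$. This follows from \eqref{outer} and \eqref{Bsmall} if $\zeta^\pm\ge\xi_b-R_0$, and from $f'\le-\beta$ on $(-\infty,0]$ otherwise. If $\zeta^\pm\in\NN_R$, then $\pm\RR(\zeta^\pm)\ge0$. If not, Lemma \ref{lem_phase}(b) gives
\[
|\RR(\zeta^\pm)|\le C(\e+e^{-kR/2})\hat h\le\beta B/8
\]
for large $R$ and small $\alpha$. In all cases the right-hand side of \eqref{key} is nonnegative.

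For the constants $0$ and $-M$, the required inequalities are $v_+\ge0$ and $v\le2/\gamma\le f(-M)$. Kato's inequality completes the proof.
\end{proof}

\section{Pyramidal pulses and the case $c>2c_0$}\label{sec_sharp}

For a ball $\Omega$, let ${\cal A}_\Omega$ be the set of functions $u=\overline u+w$ with $w\in H_0^1(\Omega)$ and $\underline u\le u\le\overline u$. This set is convex and contains $\overline u$. By the direct method, the functional
\[
\int_\Omega e^{cy}\Big\{\frac12|\nabla u|^2+F(u)+w\,\LL\overline u+\frac12w\,\LL w\Big\}dz
\]
has a minimizer in ${\cal A}_\Omega$.

\begin{lemma}\label{lem_obs}
If $u$ is a minimizer and $v=\LL u$, then in $\Omega$
\begin{equation}\label{LS}
-v_-\le Au-f(u)+v\le0 .
\end{equation}
\end{lemma}
\begin{proof}
We use the truncated variations of \cite[Section I.2]{S}. Write
\[
{\cal G}(\varphi)=\int e^{cy}\{\nabla u\cdot\nabla\varphi+(v-f(u))\varphi\}\,dz .
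\]
For $0\le\varphi\in C_0^\infty(\Omega)$ and $t>0$, let $\varphi_t=(u+t\varphi-\overline u)_+$, so that $0\le\varphi_t\le t\varphi$. As $u+t\varphi-\varphi_t\in{\cal A}_\Omega$, we have $t{\cal G}(\varphi)\ge{\cal G}(\varphi_t)$. Subtracting the inequality for $\overline u$ in Lemma \ref{lem_bar}, tested with $\varphi_t$, gives
\begin{align*}
{\cal G}(\varphi_t)&\ge\int e^{cy}\{\nabla(u-\overline u)\cdot\nabla\varphi_t-(f(u)-f(\overline u))\varphi_t-v_-\varphi_t\}\,dz\\
&\ge-t\int e^{cy}v_-\varphi\,dz-C_\varphi\,t\int_{\{0<\overline u-u<t\varphi\}}(1+|\nabla(u-\overline u)|)\,dz .
\end{align*}
The last integral tends to zero with $t$, which proves the first inequality. The second follows in the same way from $\underline u$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm3}.}
By \eqref{LS}, the minimizers satisfy interior $W^{2,p}$ bounds independent of $\Omega$. Letting $\Omega$ exhaust $\R^N$, we obtain a locally uniform limit $u$ with $\underline u\le u\le\overline u$, such that $u$ and $v=\LL u$ satisfy \eqref{LS} on $\R^N$. In particular $(A+\beta)u+v_+\ge g(u)\ge0$. Since $\underline u>0$ where $\phi=\xi_b/2$, the pair is not zero, and Lemma \ref{lem_pos} gives $v>0$. Now \eqref{LS} is an equality. By Corollary \ref{cor_bd} and elliptic regularity, $(u,v)$ is a smooth solution of the original system.

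The set ${\cal W}$ contains $\{m\le-C_1/\e\}$ for a suitable $C_1$, which proves (i). The kernel of $\LL$ is integrable and $m$ is Lipschitz. Hence $0<v\le\LL(u_+)\to0$ uniformly as $m\to-\infty$. There $-\eta_2v\le u\le0$ by Lemma \ref{lem_pos}, so $u\to0$ as well. With Lemma \ref{lem_single}, this proves \eqref{asym} as $m\to-\infty$.

Let $\tilde m$ be the second smallest of the $\ell_i$, so that $\pi_\alpha\le ne^{-\alpha(\tilde m-m)}$. From $w^-\le u\le w^+$, Lemmas \ref{lem_der} and \ref{lem_v}, and $E(\xi)\le3e^{-K\e\xi}$, we obtain
\[
|u-U(m)|+|v-V(m)|\le Cd\,e^{-K\e m}\le\frac C\alpha\,e^{-\alpha(\tilde m-m)-K\e m}.
\]
Thus \eqref{asym} holds uniformly as $|m|+\tilde m-m\to\infty$.

Finally, suppose that $m=\ell_i$ and $\tilde m=\ell_j$ at $z$. Moving a distance at most $(\tilde m-m)/\omega$ in the direction $e_i-e_j$, we reach a point where $\tilde m=m$. A move in the $y$-direction then leads to $\Sigma$. So ${\rm dist}(z,\Sigma)$ is bounded by a fixed multiple of $|m|+\tilde m-m$, and (ii) follows. \hfill$\Box$

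\bigskip
\noindent{\bf Proof of Theorem \ref{thm1}.}
For small $\e$, the hypotheses $(H1)$ and $(H2)$ hold, and $(U,V)$ is a pulse by Lemma \ref{lem_single}. For the functions \eqref{arms} we have $n=2$, $\Lambda=1$, $\Sigma=\{0\}$ and $\omega^2=4(1-c_0^2/c^2)\ge4(c-c_0)/c$. Take $C_0=\alpha_0^{-2}$, and $\e_0$ so small that $C_0\e\le c_0$. If $c\ge c_0+C_0\e$, then $\omega^2\ge C_0\e$ and Theorem \ref{thm3} applies.

The remaining speeds satisfy $c\le2c_0$ and are covered by Theorem \ref{thm2}. Its conclusion implies \eqref{asym} in $\{y\ge y_0\}$, because $\max\{\ell_1,\ell_2\}\to\infty$ as $|z|\to\infty$ in that half-plane. \hfill$\Box$

\section{Appendix}

We prove Lemma \ref{lem_phase}. Write $a=1-|\nabla\zeta|^2$ and $b=A\zeta+c_0$ for the coefficients in \eqref{res}. We first construct a fast phase, for which $b<0$ near a layer, and a slow phase, for which $b>0$. The fast one is modeled on the scalar supersolutions of \cite{GW,NT}.

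Let $\theta=R^{-2}$, $\sigma=(c_*/16)^2$ and $G=\sqrt{1-(1-\sigma)h}\in[\sqrt\sigma,1]$. Set
\[
(\Phi,\tau)=\Big(\phi,\ \frac1G-1\Big)\quad\mbox{(fast)},\qquad
(\Phi,\tau)=\Big(\phi_1+\theta D,\ -\frac\theta2(h+|\nabla D|^2)\Big)\quad\mbox{(slow)}.
\]
Choose $S_0\in C_0^\infty(-3,3)$ with $S_0(t)=t$ on $[-2,2]$ and $0\le S_0(t)/t\le1$, and let $S(t)=RS_0(t/R)$. For $\xi_0\in\{0,\xi_b\}$, the two phases $\zeta^{\rm fast}_{\xi_0}$ and $\zeta^{\rm slow}_{\xi_0}$ are given by
\[
\zeta=\Phi+\tau S(\Phi-\xi_0).
\]
Here $|\tau S|\le CRh\le CR\alpha d$. For small $R\alpha$, \eqref{d} therefore gives
\begin{equation}\label{order}
|\zeta-\phi|\le Cd,\qquad \zeta^{\rm fast}_{\xi_0}\le\zeta^{\rm slow}_{\xi_0}.
\end{equation}

\noindent{\em Step 1: General bounds.} From \eqref{phi},
\begin{equation}\label{dots}
2\nabla\phi_1\cdot\nabla D=h-h_1+|\nabla D|^2,\qquad 2\nabla\phi\cdot\nabla D=h-h_1-|\nabla D|^2 .
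\end{equation}
Let $\varrho=R(|\nabla\tau|+|\Delta\tau|)$. Then $\varrho\le CR\alpha h$ in the fast case and $\varrho\le CR\theta(h_1+\alpha h)$ in the slow case. Since $\tau$ does not depend on $y$ and $c\,\partial_y\Phi=c_0$,
\begin{align*}
a&=1-(1+\tau S')^2|\nabla\Phi|^2+O(\varrho),\\
b&=-c_0\tau S'-(1+\tau S')\Delta\Phi-\tau S''|\nabla\Phi|^2+O(\varrho).
\end{align*}
By \eqref{phi}, \eqref{d} and \eqref{dots}, $|a|+|b|\le Ch$ with $C$ independent of $R$.

\medskip
\noindent{\em Step 2: Signs in the layers.} Suppose $|\zeta-\xi_0|\le R$. As $\tau\ge-1/2$, we have $|\Phi-\xi_0|\le2R$, so $S'=1$ and $S''=0$.

In the fast case, $a=\sigma h/G^2+O(R\alpha h)$ and $b=-c_0\tau+O(R\alpha h)$. Since $\tau\ge h/(4G)$, $c_0\ge c_*/2$ and $\sigma/G\le c_*/16$,
\begin{equation}\label{fast}
-b-|a|\ge\frac{c_*h}{16G}-CR\alpha h\ge\frac{c_*}{32}h .
\end{equation}
In the slow case, \eqref{dots} gives $|\nabla\Phi|^2=1-(1+\theta)h_1-2\tau+\theta^2|\nabla D|^2$, while $\Delta\Phi=-(1+\theta)h_1+\theta\alpha h$. Hence $a=h_1$ and $b=c_0|\tau|+h_1$, each up to an error $O(h_1/R+\theta(\theta+R\alpha)h)$. As $|\tau|\ge\theta h/2$, for large $R$ and small $\alpha$ we get
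\begin{equation}\label{slow}
b-\frac34|a|\ge\frac{c_*\theta}8h .
\end{equation}

\noindent{\em Step 3: Gluing.} Let $\Theta=\Theta_0(\phi/\xi_b)$, where $\Theta_0$ is smooth and monotone, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. Define
\[
\zeta^+=(1-\Theta)\zeta_0^{\rm fast}+\Theta\,\zeta_{\xi_b}^{\rm slow},\qquad
\zeta^-=(1-\Theta)\zeta_0^{\rm slow}+\Theta\,\zeta_{\xi_b}^{\rm fast}.
\]
Part (a) follows from \eqref{order}. Both $d$ and $R$ are small compared with $|\xi_b|$. So wherever $\zeta^\pm\in\NN_R$, the function $\zeta^\pm$ coincides locally with the phase attached to that layer, and (c) follows from \eqref{inner}, \eqref{fast} and \eqref{slow}.

Where $1/3\le\phi/\xi_b\le2/3$, the terms containing $S$ vanish. There $\zeta^\pm=\phi+s(\phi)D$ for a function $s$ with $0\le s\le2$, $|s'|\le C\e$ and $|s''|\le C\e^2$. Thus
\begin{gather*}
\nabla\zeta^\pm=(1+s'D)\nabla\phi+s\nabla D,\qquad c\,\partial_y\zeta^\pm=c_0(1+s'D),\\
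\Delta\zeta^\pm=(1+s'D)\Delta\phi+s''D|\nabla\phi|^2+2s'\nabla\phi\cdot\nabla D+s\Delta D .
\end{gather*}
Since $\e D\le C\alpha h$, \eqref{phi}, \eqref{d} and \eqref{dots} give $|a|+|b|\le Ch$ here too. With Step 1 and Lemma \ref{lem_der}, this proves (b). \hfill$\Box$

\end{document}
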